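\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sE}{\mathcal E}
\newcommand{\sV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\NAX}{\overline{\mathrm{NA}}(X)}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
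\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[Mori fibre spaces without scaling]{Mori fibre spaces for K\"ahler manifolds without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J27, 14E30, 14B05, 32J18}
\keywords{MMP, termination of flips, MRC-fibration, differential forms, K\"ahler manifolds}

\begin{document}

\begin{abstract}
Let $X$ be a uniruled compact K\"ahler manifold of any dimension. Suppose that the general fibre of the MRC-fibration has big anticanonical class, for instance that it is a curve, and that the base is of general type over a K\"ahler space without rational curves. We prove that every MMP starting from $X$ terminates with a Mori fibre space, whichever extremal rays are chosen, and that there are only finitely many such programs.
\end{abstract}

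\maketitle

\section{Introduction}

H\"oring and Peternell proved that the minimal model program (MMP) transforms a $\Q$-factorial terminal compact K\"ahler threefold into a Mori fibre space if the base of its MRC-fibration is a surface \cite[Thm.1.1]{HP15}. Hacon and Xie have now constructed Mori fibre spaces in every dimension \cite{HX26}, and Hacon and Wang have done the same for minimal models \cite{HW26}. Both papers use the MMP with scaling, in which a K\"ahler class dictates the extremal rays.

Much less is known when the rays are chosen freely. Termination then holds for K\"ahler fourfolds \cite{OAI26}, and for projective klt pairs with big boundary by a theorem of Hashizume \cite{Has26}. Tran \cite{Tra26} studies uniruled projective varieties that are not rationally connected. He obtains termination for fivefolds, while his results in higher dimension assume termination in all smaller dimensions. Our theorem needs no scaling, no projectivity and no bound on the dimension:

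\begin{theorem} \label{theoremmain}
Let $X$ be a uniruled, strongly $\Q$-factorial compact K\"ahler space with at most klt singularities, for example a uniruled compact K\"ahler manifold. Let $X \dashrightarrow Z$ be the MRC-fibration and $F$ its general fibre. Suppose that
\begin{enumerate}[\rm (a)]
\item $-K_F$ is big;
\item some smooth K\"ahler model of $Z$ admits a fibration onto a compact K\"ahler space $T$ without rational curves, whose general fibre is of general type or a point.
\end{enumerate}
Then every $K_X$-MMP stops after finitely many divisorial contractions and flips
$$
X \dashrightarrow X'
$$
with a Mori fibre space $X' \rightarrow S$. Moreover only finitely many $K_X$-MMPs start from $X$.
\end{theorem}

\begin{corollary} \label{corollarymain}
Let $X$ be a uniruled, strongly $\Q$-factorial compact K\"ahler space with at most klt singularities, and let $Z$ be the base of its MRC-fibration. The conclusions of Theorem \ref{theoremmain} hold in each of the following cases:
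\begin{enumerate}[\rm (1)]
\item $\dim Z=\dim X-1$, and $Z$ is of general type, or of maximal Albanese dimension, or bimeromorphic to a compact K\"ahler space without rational curves;
\item $\dim Z=2$, and $X$ has algebraic dimension zero.
\end{enumerate}
\end{corollary}

The finiteness statement is false if either (a) or (b) is omitted, cf.\ Remark \ref{remarksharp}. Termination alone is conjectured to hold without these hypotheses, and we do not prove this. For instance we do not treat the case where $Z$ is a projective K3 surface.

In Theorem \ref{theoremmain} there is no boundary, $K_X$ is not pseudoeffective, and $-K_X$ is in general not big. The positivity that we use comes from the canonical bundle of $Z$, viewed as a sheaf of differential forms on $X$. The theorem follows from a general criterion:

\begin{theorem} \label{theoremcriterion}
Let $(X,B)$ be a strongly $\Q$-factorial compact K\"ahler klt pair, and let $\pi: X \rightarrow T$ be a fibration onto a compact K\"ahler space. Suppose that there are reflexive subsheaves $\sL_j \subset \Omega_X^{[p_j]}$ of rank one and rational numbers $a$, $b \geq 0$, $c_j \geq 0$ such that
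$$
a(K_X+B)+bB+\sum_j c_j \sL_j
$$
is $\pi$-big. Then every sequence of $(K_X+B)$-negative divisorial contractions and flips over $T$ starting from $X$ is finite, and there are only finitely many such sequences.
\end{theorem}

The number $a$ may have either sign. The main step of the proof is a bound for the singularities that can appear:

\begin{theorem} \label{theoremindex}
In the situation of Theorem \ref{theoremcriterion} there is an integer $N>0$ with the following property. If $X \dashrightarrow X'$ is any finite sequence of $(K_X+B)$-negative divisorial contractions and flips over $T$, then the $N$-th reflexive power of every reflexive sheaf of rank one on $X'$ is invertible.
\end{theorem}

The idea of bounding Cartier indices along an MMP through log canonical thresholds and local volumes is due to Han, Qi and Zhuang \cite{HQZ25}, who need $K_X+B$ or $B$ to be big. It also underlies \cite{Has26} and the finiteness results of \cite{TF26}. The new ingredient here is Lemma \ref{lemmaforms}: the thresholds of a sheaf of differential forms stay bounded away from zero along every MMP, although we know nothing about the sign of this sheaf on the contracted rays.

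Once the index is bounded, termination follows from Shokurov's argument \cite{Sho04} and Landi's semicontinuity theorem for minimal log discrepancies \cite{Lan26}. The local results we need are theorems about algebraic singularities. We carry them over to complex spaces with Popescu's theorem, following a method used in \cite[Prop.4.2]{HW26}.

\section{Notation} \label{sectionnotation}

We follow \cite{KM98} for singularities of pairs, and \cite{HP15} for $N^1(X)$ and $\NAX$. Boundaries are effective $\Q$-divisors, and $n \geq 2$ is the dimension of $X$. A fibration is a surjective morphism with connected fibres between normal compact spaces. Resolutions are projective. A normal compact space is \emph{strongly $\Q$-factorial} if every reflexive sheaf $\sM$ of rank one has an invertible reflexive power $\sM^{[m]}$. We often write such sheaves additively. Given a fibration $\pi: X \rightarrow T$, we call $\sM$ \emph{$\pi$-big} if for some $m>0$ the map $X \dashrightarrow \PP(\pi_* \sM^{[m]})$ is generically finite onto its image.

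A divisor over $X$ and its order function are both denoted by $v$. The log discrepancy is $A_{X,B}(v)$, or $A_X(v)$ if $B=0$. For an irreducible subvariety $C \subsetneq X$ we let $\mld(C)$ be the least log discrepancy of a divisor with centre $C$. For a meromorphic $n$-form $\eta \neq 0$ we set $A_\eta(v):=1+\ord_v \eta$. If $K_X$ is $\Q$-Cartier, then
\begin{equation} \label{equationform}
A_\eta(v)=A_X(v)+v(\Div \eta).
\end{equation}

\begin{remark} \label{remarkizumi}
Let $(X,B)$ be klt, and let $G$ be a $\Q$-divisor on an open subset of a resolution of $X$. The inequality $v(G) \leq C A_{X,B}(v)$ for all $v$ says that a certain sub-pair is log canonical. This condition is local and can be checked on one log resolution. In such inequalities we may therefore let $v$ range over divisors over open subsets. For the same reason the inequality holds over any given compact subset if $C$ is large enough.
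\end{remark}

The steps of the MMP exist by the following theorem. See \cite[Sect.1, Prop.4.3]{HX26}, and \cite{HP24}, \cite{Ou25} for the cone theorem.

\begin{theorem} \label{theoremsteps}
Let $(X,B)$ be a strongly $\Q$-factorial compact K\"ahler klt pair.
\begin{enumerate}[\rm (1)]
\item Let $\alpha \in N^1(X)$ be the adjoint class of a generalised klt pair. This means that $\mu^* \alpha=K_W+\Gamma+\beta$ on a resolution $\mu: W \rightarrow X$, where $\beta$ is nef and $\Gamma$ is an $\R$-divisor with $(W,\Gamma)$ sub-klt and $\mu_* \Gamma \geq 0$. If $\alpha$ is not nef, then $\NAX$ has an $\alpha$-negative extremal ray. Every such ray is spanned by a rational curve $C$ with $-\alpha \cdot C \leq 2n$.
\item Every $(K_X+B)$-negative extremal ray has a contraction, which is a projective fibration onto a compact K\"ahler space. If it is small, the flip exists. A divisorial contraction or a flip yields again a strongly $\Q$-factorial compact K\"ahler klt pair.
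\end{enumerate}
\end{theorem}

A contraction as in (2) onto a space of smaller dimension is a \emph{Mori fibre space}. Let $X \dashrightarrow X^+$ be a divisorial contraction or a flip, and let $P \subset X$ be the exceptional locus of the contraction. Let $P^+ \subset X^+$ be the image of $P$ in the first case and the flipped locus in the second. Then $X \setminus P \simeq X^+ \setminus P^+$. The negativity lemma \cite[Lemma 3.38]{KM98} gives
\begin{equation} \label{equationmonotone}
A_{X,B}(v) \leq A_{X^+,B^+}(v).
\end{equation}
The inequality is strict exactly when the centre of $v$ on $X$ lies in $P$, or equivalently when its centre on $X^+$ lies in $P^+$.

We will use four facts about algebraic singularities.

\begin{theorem} \label{theoremalgebraic}
Let $(X,B)$ be a complex algebraic klt pair of dimension $n$, and let $x \in X$ be a closed point.
\begin{enumerate}[\rm (1)]
\item \cite[Thm.1.1]{Lan26} The function $\mld$ is lower semicontinuous on closed points. In particular $\mld(x) \leq n$, and $\mld(x) \leq \mld(C)+\dim C$ for every subvariety $C \ni x$, cf.\ \cite{Amb99}.
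\item \cite{HM07} The fibres of a resolution of $X$ are rationally chain connected.
\item \cite[Cor.1.4]{XZ21} If $B=0$, the Cartier index at $x$ of a $\Q$-Cartier Weil divisor is at most $n^n/\widehat{\vol}(x,X)$. Here $\widehat{\vol}(x,X)=\inf A_X(v)^n \vol(v)$, and by \cite{LX20} it suffices to let $v$ run over the divisors with centre $x$.
\item If $B=0$, then $\lct_x(f+g) \leq \lct_x(f)+\lct_x(g)$ for $f,g \in \sO_{X,x}$, with the convention $\lct_x(0)=0$.
\end{enumerate}
\end{theorem}

Statement (4) follows from the summation formula $\mathcal J((f,g)^c)=\sum_{s+t=c} \mathcal J(f^s g^t)$ of \cite[Thm.3.2]{Tak06}: if the left side is trivial at $x$, so is one of the summands.

\section{Analytic klt singularities}

\subsection{Algebraic models}

Let $(X,B)$ be the germ of an analytic klt pair at a point $x$. Let $p: Y \rightarrow X$ be a resolution, considered as a germ along $Y_x:=p^{-1}(x)$. Let $E=\sum E_j$ be a simple normal crossings divisor on $Y$ containing the exceptional divisors and the strict transform of $B$. We number the components as germs, so that every $E_j \cap Y_x$ is non-empty and connected. Write $K_Y+\Gamma=p^*(K_X+B)$ with $\Gamma=\sum \gamma_j E_j$.

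\begin{lemma} \label{lemmamodel}
There are a pointed normal algebraic variety $(\sX,x)$, a resolution $p: \sY \rightarrow \sX$ with a simple normal crossings divisor $\sE=\sum \sE_j$, and a holomorphic germ $t: (\sX,x) \rightarrow (\C^k,0)$, such that $t \circ p$ is a submersion on $\sY$ and on all strata of $\sE$, and $(Y,E) \rightarrow X$ is the fibre over $t=0$.

Let $\fm$ be the ideal of $x \in \sX$ and let $\ell \gg 0$. Choose regular functions $t' \equiv t \bmod \fm^\ell$, and let $(Y',E') \rightarrow X'$ be the algebraic germ cut out by $t'=0$. For $G=\sum g_j E_j$ write $G':=\sum g_j E_j'$. Then the following holds:
\begin{enumerate}[\rm (1)]
\item $X'$ is normal of dimension $n$, the map $Y' \rightarrow X'$ is a resolution with fibre $Y_x$ over $x$, and $E'$ has simple normal crossings. We have $E_j' \cap Y_x=E_j \cap Y_x$ and $\dim p(E_j') \leq \dim p(E_j)$.
\item The divisor $B':=p_* \Gamma'$ is effective and $K_{Y'}+\Gamma'=p^*(K_{X'}+B')$. In particular $(X',B')$ is klt, and $B'=0$ if $B=0$.
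\item An algebraic line bundle on $\sY$ is trivial on $Y$ if and only if it is trivial on $Y'$. A trivialising section on $Y$ agrees modulo $\fm^\ell$ with the restriction of an algebraic section on $\sY$ that has no zero along $Y_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1. The family.} Embed $X$ in $(\C^e,0)$ and $Y$ in $X \times \PP^r$, and set $V_j:=p(E_j)$. Then $X$ and $V_j$ are defined by ideals in $\C\{z\}=\C\{z_1,\ldots,z_e\}$, and $Y$ and $E_j$ by saturated homogeneous ideals in $\C\{z\}[y_0,\ldots,y_r]$. Choose generators of these ideals, generators of the modules of relations among them, and identities expressing the inclusions $V_j \subset X$, $E_j \subset Y \subset X \times \PP^r$ and $E_j \subset V_j \times \PP^r$. The coefficients of these data are finitely many elements of $\C\{z\}$ satisfying finitely many polynomial equations.

By Popescu's theorem \cite{Pop86}, the ring $\C\{z\}$ is a filtered colimit of smooth $\C[z]$-algebras. Thus our solution lifts along a $\C[z]$-homomorphism $\Lambda \rightarrow \C\{z\}$ with $\Lambda$ smooth. This homomorphism is a holomorphic section of $\Spec \Lambda \rightarrow \C^e$ near $0$. Its image is a submanifold $\{t=0\}$ through a point that we again call $x$.

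The lifted generators define subschemes $\sX, \sV_j \subset \Spec \Lambda$ and $\sY, \sE_j \subset \PP^r_\Lambda$. They satisfy the same inclusions, and their fibres over $t=0$ are $X, V_j, Y, E_j$. Since all relations lift, $t$ is flat on each of them at the points over $x$. Klt singularities are rational, so after shrinking $\sX$ is normal and Cohen--Macaulay. Likewise $\sY$ is smooth and irreducible, and $\sE$ has simple normal crossings relative to $t$.

Let $\Sigma \subset \sX$ be the locus over which $p$ is not an isomorphism. If $Y \rightarrow X$ is an isomorphism over a point, then $p$ is a closed embedding over a neighbourhood of it in $\sX$, hence an isomorphism since $\dim \sY=\dim \sX$. Thus $\dim (\Sigma \cap X) \leq n-2$, and $p$ is birational.

{\em Step 2. Proof of (1).} Let $Q \subset \sX$ be a germ with $\dim (Q \cap \{t=0\}) \leq d$. There are $d$ functions $u$ such that $(t,u)\sO_Q$ is $\fm$-primary. For $\ell \gg 0$ Nakayama's lemma gives $(t',u)\sO_Q=(t,u)\sO_Q$, so $\dim (Q \cap \{t'=0\}) \leq d$. We apply this to $\sX$, $\Sigma$ and the $\sV_j$. It shows that $X'$ is Cohen--Macaulay of dimension $n$, that $Y' \rightarrow X'$ is an isomorphism outside a subset of codimension two in $X'$, and that $\dim p(E_j') \leq \dim V_j$. For $\ell \geq 2$ the differentials of $t \circ p$ and $t' \circ p$ agree along $Y_x$. Hence $Y'$ is smooth and $E'$ has simple normal crossings, and $X'$ is normal by Serre's criterion. Finally $Y$, $\sY$ and $Y'$ have the same fibre over $x$, and the same is true of $E_j$, $\sE_j$ and $E_j'$.

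{\em Step 3. Proof of (2) and (3).} Let $\sL$ be a line bundle on $\sY$ that is trivial on $Y$. We have $R^1p_* \sO_Y=0$. By descending induction on $i$ and Nakayama's lemma, $R^1 p_*$ of the restriction of $\sL$ to $\{t_1=\dots=t_i=0\}$ vanishes at $x$. Therefore a trivialising section on $Y$ extends holomorphically to $\sY$ near $Y_x$. By relative GAGA the extension is congruent modulo $\fm^\ell$ to an algebraic section. This section has no zero along $Y_x$, so $\sL$ is trivial on $Y'$.

Apply this to $\sL=\omega_\sY^{\otimes m}(m\sum \gamma_j \sE_j)$ with $m$ sufficiently divisible. We obtain an $m$-canonical form on $Y'$ with divisor $-m\Gamma'$, which gives the formula in (2). By (1), the divisor $E_j'$ is exceptional whenever $E_j$ is, and the rest of (2) follows. In particular $X'$ has rational singularities. So the argument above applies with $t'$ in place of $t$, and this completes the proof of (3).
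\end{proof}

\begin{corollary} \label{corollaryrcc}
The fibres of a resolution of an analytic klt pair are rationally chain connected.
\end{corollary}

\begin{proof}
We may pass to a log resolution. Its fibres are fibres of resolutions of algebraic klt pairs, so Theorem \ref{theoremalgebraic}(2) applies.
\end{proof}

In particular the MRC-fibration of a resolution of a compact K\"ahler space $X$ with klt singularities induces an almost holomorphic map on $X$. This is what we call the MRC-fibration of $X$.

\subsection{Minimal log discrepancies}

\begin{proposition} \label{propositionmld}
Let $(X,B)$ be a compact analytic klt pair.
\begin{enumerate}[\rm (1)]
\item We have $\mld(x) \leq n$ for every $x \in X$.
\item Let $C \subsetneq X$ be an irreducible subvariety. Then $\mld(x) \leq \mld(C)+\dim C$ for all $x \in C$, with equality on a dense Zariski open subset of $C$.
\item For every $s \in \R$ the set $\{x \in X \mid \mld(x) \leq s\}$ is closed analytic.
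\end{enumerate}
\end{proposition}

\begin{proof}
On a log resolution, the least log discrepancy of a divisor with a given centre is attained by blowing up this centre. In the notation above this gives
\begin{equation} \label{equationmld}
\mld(x)=\min_{Q} \Big( n-\dim Q-\sum_{E_j \supset Q} \gamma_j \Big),
\end{equation}
where $Q$ runs over the irreducible subvarieties of $Y_x$. Hence $\mld(x)$ is the same for $(X,B)$ and for the algebraic pair $(X',B')$ of Lemma \ref{lemmamodel}. Theorem \ref{theoremalgebraic}(1) now yields (1). It also yields $\mld(x) \leq 1-\gamma_j+\dim p(E_j)$ for every $E_j$ meeting $Y_x$. Choosing $E$ so that one of its components computes $\mld(C)$, we obtain the inequality in (2).

For the equality take a log resolution on which $p^{-1}(C)$ is a union of components of $E$. Let $x \in C$ be general, let $Q \subset Y_x$, and let $S$ be the smallest stratum of $E$ containing $Q$. Then $S$ lies in some $E_i \subset p^{-1}(C)$. As $x$ is general, $S$ maps onto $C$ and $\dim S-\dim Q \geq \dim C$. The term of $Q$ in \eqref{equationmld} is therefore
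$$
\sum_{E_j \supset Q}(1-\gamma_j)+\dim S-\dim Q \geq 1-\gamma_i+\dim C \geq \mld(C)+\dim C.
$$

By (1) and (2), on every irreducible subvariety of $X$, including $X$ itself, the function $\mld$ takes its maximum on a dense Zariski open subset. Statement (3) follows by induction on the dimension of the subvariety.
\end{proof}

\subsection{A bound for the local Cartier index}

\begin{definition} \label{definitionwronskian}
Let $X$ be a normal complex space of dimension $n$ with $K_X$ $\Q$-Cartier. Let $D_0,\ldots,D_n$ be effective $\Q$-Cartier Weil divisors with sum $D$. Let $h_1,\ldots,h_n$ be meromorphic functions such that $\Div h_j=D_j-D_0$ and
$$
\eta:=d\log h_1 \wedge \dots \wedge d \log h_n \neq 0.
$$
We call $R:=\Div \eta+D$ the Wronskian divisor of these data.
\end{definition}

The form $\eta$ has at most simple poles, and they lie along $D$. So $R$ is effective, and by \eqref{equationform}
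\begin{equation} \label{equationwronskian}
A_X(v)+v(R)=A_\eta(v)+v(D).
\end{equation}

\begin{proposition} \label{propositionindex}
Let $(X,x)$ be an analytic klt germ with a Wronskian divisor $R$ such that $\lct_x(R) \geq \gamma>0$. Then the Cartier index at $x$ of every $\Q$-Cartier Weil divisor $G$ is at most $n^n(1+2/\gamma)^n$.
\end{proposition}

The first step of the proof is a variant of the volume estimate in \cite{HQZ25}, cf.\ also \cite[Lemma 5.1]{TF26}.

\begin{proof}
{\em Step 1. If all the data are algebraic, the index is at most $n^n(1+1/\gamma)^n$.}
Let $v$ be a divisor with centre $x$. Set $c:=(1+1/\gamma)A_X(v)$ and $b:=\min_j v(D_j) \geq 0$. The map $h=(1:h_1:\dots:h_n)$ to $\PP^n$ is generically finite, so $v$ restricts to a multiple $w$ of a divisorial valuation over $\PP^n$. The value of $w$ on the $j$-th coordinate hyperplane is $v(D_j)-b$. Since $\eta$ is the pull-back of the form with simple poles along these hyperplanes, the ramification formula gives
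$$
A_{\PP^n}(w)=A_\eta(v)+v(D)-(n+1)b.
$$
Let $m$ be such that $mD_0=\Div g$ near $x$, and let $\Phi \neq 0$ be a homogeneous polynomial of degree $m$. Then $g\,\Phi(1,h_1,\ldots,h_n)$ lies in $\sO_{X,x}$. A hypersurface of degree $m$ in $\PP^n$ has log canonical threshold at least $1/m$. Using \eqref{equationwronskian} we get
$$
v\big(g\,\Phi(1,h_1,\ldots,h_n)\big)=w(\{\Phi=0\})+mb \leq m\big(A_{\PP^n}(w)+b\big) \leq m\big(A_X(v)+v(R)\big) \leq mc.
$$
Thus the ideal $\{f \in \sO_{X,x} \mid v(f)>mc\}$ has colength at least $\binom{n+m}{n}$. Letting $m$ go to infinity we obtain $\vol(v) \geq c^{-n}$. So $\widehat{\vol}(x,X) \geq (1+1/\gamma)^{-n}$, and we conclude by Theorem \ref{theoremalgebraic}(3).

{\em Step 2. Algebraic data.}
We apply Lemma \ref{lemmamodel} with $B=0$. We choose $E$ so that it contains the strict transforms of $D$, $R$ and $G$, and a component $E_0$ with $p(E_0)=x$. Set $D_j':=p_*((p^*D_j)')$, and define $D'$ and $G'$ in the same way. By parts (1) and (3) of the lemma these are integral $\Q$-Cartier divisors on $X'$, with pull-backs $(p^*D_j)'$, $(p^*D)'$ and $(p^*G)'$. If $rG'$ is Cartier, then $r\,p^*G$ is integral and principal by (3), so $rG$ is Cartier. It is therefore enough to bound the index of $G'$.

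On $Y$ the functions $h_j$ and the form $\eta$ have divisors supported in $E$. By (3) there are rational functions $\tilde h_j$ and a rational top-degree form $\Theta$ on $\sY$, whose divisors near $Y_x$ are the corresponding combinations of the $\sE_i$, such that
$$
\tilde h_j|_Y \in (1+\fm^\ell\sO_Y)\,h_j, \qquad (\Theta/dt)|_Y \in (1+\fm^\ell\sO_Y)\,\eta.
$$
Here $dt=dt_1 \wedge \dots \wedge dt_k$. Set $\tilde \eta:=\bigwedge_j d\log \tilde h_j$. Then $\tilde \eta \wedge dt-\Theta$ is a section of $(\fm^{\ell-1}+(t))\,\omega_\sY(\sE)$. Since $t' \equiv t \bmod \fm^\ell$, the same holds with $t'$ in place of $t$. So the rational $n$-forms $\eta':=\tilde \eta|_{Y'}$ and $\theta:=(\Theta/dt')|_{Y'}$ satisfy
\begin{equation} \label{equationerror}
\rho:=\theta-\eta' \in \fm^{\ell-1}\,\omega_{Y'}(E').
\end{equation}
The functions $h_j':=\tilde h_j|_{Y'}$ have divisors $D_j'-D_0'$ on $X'$, and $\eta'=\bigwedge_j d\log h_j'$.

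{\em Step 3. The threshold of the new Wronskian divisor.}
Consider $\theta$, $\eta'$ and $\rho$ as sections of $\omega_{X'}(D')$, with divisors $R_\theta$, $R_{\eta'}$ and $R_\rho$. By construction $p^*R_\theta=(p^*R)'$. Hence $R_\theta$ is effective and $\lct_x(R_\theta) \geq \gamma$. The section $\eta'$ is regular as well, and so is $\rho$. Set $a_0:=A_X(E_0)=A_{X'}(E_0')$, a number independent of $\ell$. By \eqref{equationform} and \eqref{equationerror} the order of $R_\rho$ along $E_0'$ is at least $\ell-1-a_0$. Thus $\lct_x(R_\rho) \leq \gamma/2$ for $\ell \gg 0$.

On the index one cover of $K_{X'}+D'$ the three sections become functions, and their thresholds do not change. Theorem \ref{theoremalgebraic}(4) gives
$$
\gamma \leq \lct_x(R_\theta) \leq \lct_x(R_{\eta'})+\gamma/2.
$$
So $\eta' \neq 0$, and $R_{\eta'}$ is a Wronskian divisor on $X'$ with threshold at least $\gamma/2$. We conclude by Step 1.
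\end{proof}

\section{Differential forms along the MMP}

In this section and the first two subsections of the next we work under the following

\begin{assumption} \label{assumption}
Let $(X,B)$ be a strongly $\Q$-factorial compact K\"ahler klt pair, and let $\pi: X \rightarrow T$ be a fibration onto a compact K\"ahler space. A \emph{model} is a pair $(X',B')$ obtained from $(X,B)$ by finitely many $(K_X+B)$-negative divisorial contractions and flips over $T$.
\end{assumption}

We write $A:=A_{X,B}$. For every model, \eqref{equationmonotone} gives
\begin{equation} \label{equationcompare}
0<A(v) \leq A_{X',B'}(v)=A_{X'}(v)-v(B') \leq A_{X'}(v).
\end{equation}

\subsection{Tame sheaves}

Let $\sM$ be a reflexive sheaf of rank one on $X$, and let $X \xleftarrow{p} Y \xrightarrow{q} X'$ be a common resolution of $X$ and a model. The transform of $\sM$ is $\sM':=(q_*p^*\sM)^{**}$. The map $X' \dashrightarrow X$ is an open embedding outside a subset of codimension two. So a section $s$ of $\sM$ over an open subset of $T$ induces a section $s'$ of $\sM'$ over the same subset.

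Choose $m$ such that $\sM^{[m]}$ and $\sM'^{[m]}$ are invertible, with local generators $e$ and $e'$. Then $e/e'$ is a local meromorphic function on $Y$, well defined up to a unit. We set
$$
\lambda_{X'}(\sM,v):=\tfrac{1}{m}\,v(e/e').
$$
This number is additive in $\sM$, so it is defined for rational combinations of such sheaves. For a section $s \neq 0$ we have
\begin{equation} \label{equationlambda}
v(\Div s')=v(\Div s)+\lambda_{X'}(\sM,v).
\end{equation}

\begin{definition}
We say that $\sM$ is tame if there is a constant $C$ such that
$$
\lambda_{X'}(\sM,v) \leq C A_{X'}(v)
$$
for every model $X'$ and every divisor $v$.
\end{definition}

A non-negative combination of tame sheaves is tame.

\begin{lemma} \label{lemmaadjoint}
Under the Assumption \ref{assumption}, the classes $K_X+B$, $-(K_X+B)$ and $B$ are tame.
\end{lemma}

\begin{proof}
We have $\lambda_{X'}(K_X+B,v)=A(v)-A_{X',B'}(v)$ and $\lambda_{X'}(B,v)=v(B')-v(B)$. By \eqref{equationcompare} we can take $C=1$ in all three cases.
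\end{proof}

\begin{lemma} \label{lemmaforms}
Under the Assumption \ref{assumption}, every reflexive subsheaf $\sL \subset \Omega_X^{[d]}$ of rank one is tame.
\end{lemma}

\begin{proof}
Let $X'$ be a model. Since $X \dashrightarrow X'$ extracts no divisor, we have $\sL' \subset \Omega_{X'}^{[d]}$. Fix a resolution $\mu: W \rightarrow X$, independent of $X'$. Let $v$ be a prime divisor on a manifold $Y$ that dominates $W$ and $X'$. The generators $e$ and $e'$ are meromorphic sections of $(\Omega^d_Y)^{\otimes m}$ near a general point of $v$. If $\ord_v$ denotes their order of vanishing in this bundle, then
$$
\lambda_{X'}(\sL,v)=\tfrac1m \ord_v e-\tfrac1m \ord_v e'.
$$
Each of the two terms is independent of $m$, and we estimate them separately.

{\em Step 1. We have $\frac1m \ord_v e'>-1$.}
Let $V \rightarrow X'$ be the normal local cyclic cover obtained by taking an $m$-th root of $e'$. It is \'etale in codimension one, so $V$ is klt. On $V$ we have $e'=\tau^{\otimes m}$ with $\tau$ a reflexive $d$-form. By a theorem of Kebekus and Schnell \cite[Cor.1.8]{KS21}, a reflexive form on a complex space with rational singularities is holomorphic on every resolution. Hence $\tau$ is holomorphic on the smooth locus of the normalisation $\tilde Y$ of the main components of $Y \times_{X'} V$.

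Over a general point of $v=\{y_1=0\}$, the map $\tilde Y \rightarrow Y$ has the form $(u,y_2,\ldots,y_n) \mapsto (u^r,y_2,\ldots,y_n)$. In the standard bases, pull-back multiplies each basis vector of $\Omega_Y^d$ by $1$ or by $ru^{r-1}$. Therefore
$$
0 \leq \ord_u (\tau^{\otimes m}) \leq r \ord_v e'+m(r-1),
$$
which proves the claim.

{\em Step 2. We have $\frac1m \ord_v e \leq C A(v)-1$, with $C$ independent of $X'$ and $v$.}
Here $m$ can be fixed once and for all. Cover $W$ by finitely many coordinate balls, each relatively compact in a larger one on which a generator $e$ is defined. In coordinates $z$ write
$$
e=\sum f_{I_1 \ldots I_m}\, dz_{I_1} \otimes \dots \otimes dz_{I_m},
$$
and choose a coefficient $f=f_{I_1 \ldots I_m} \neq 0$. For each $i$, wedge the $i$-th factor with the holomorphic form $dz_{J_i}$, where $J_i$ is the complement of $I_i$. This cannot decrease $\ord_v$, and it turns $e$ into $\pm f\,(dz_1 \wedge \dots \wedge dz_n)^{\otimes m}$. Thus
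$$
\tfrac1m \ord_v e \leq \tfrac1m v(f)+A_W(v)-1.
$$
We have $A_W(v)=A(v)+v(B_W)$, where $K_W+B_W=\mu^*(K_X+B)$. By Remark \ref{remarkizumi} both $v(f)$ and $v(B_W)$ are at most a fixed multiple of $A(v)$. This proves the claim.

The two steps and \eqref{equationcompare} give $\lambda_{X'}(\sL,v) \leq CA(v) \leq CA_{X'}(v)$.
\end{proof}

\subsection{Proof of Theorem \ref{theoremindex}}

\begin{proof}
By Lemmas \ref{lemmaadjoint} and \ref{lemmaforms} there is a tame line bundle $\sM$ such that $X \dashrightarrow \PP(\pi_*\sM)$ is generically finite onto its image. Let $U \subset T$ be a small connected Stein open set, embedded in some $\C^e$. Consider generators of $\pi_*\sM$ over $U$ together with their products with the coordinate functions. They define a generically immersive meromorphic map on the irreducible space $\pi^{-1}(U)$. So we find sections $s_0,\ldots,s_n$ of $\sM$ over $U$ such that the functions $h_j=s_j/s_0$ have generically independent differentials. Let $\eta$ and $R$ be the form and the Wronskian divisor of the $h_j$ and the $D_j=\Div s_j$.

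Let $X'$ be a model. The transforms $s_j'$ define a Wronskian divisor $R'$ on the preimage of $U$ in $X'$, with the same form $\eta$. By \eqref{equationwronskian} and \eqref{equationlambda},
$$
A_{X'}(v)+v(R')=A(v)+v(B+R)+(n+1)\lambda_{X'}(\sM,v).
$$
Let $U_0 \Subset U$ be open. Over $U_0$ we have $v(B+R) \leq C_1A(v)$ by Remark \ref{remarkizumi}. Using \eqref{equationcompare} and the tameness of $\sM$ we obtain $v(R') \leq C_2 A_{X'}(v)$ over $U_0$, with $C_2>0$ independent of $X'$.

Finitely many such $U_0$ cover $T$. Hence there is a $\gamma>0$ such that every model has, near each of its points, a Wronskian divisor with threshold at least $\gamma$. By Proposition \ref{propositionindex} we can take $N=\lfloor n^n(1+2/\gamma)^n \rfloor!$.
\end{proof}

\section{Termination and finiteness}

\subsection{Termination}

The next proof is Shokurov's argument \cite{Sho04}. We phrase it with closed points, because a K\"ahler space may have very few subvarieties.

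\begin{proposition} \label{propositiontermination}
Under the Assumption \ref{assumption}, let $X=X_0 \dashrightarrow X_1 \dashrightarrow \cdots$ be a sequence of $(K_X+B)$-negative divisorial contractions and flips. If there is an $N>0$ such that all $N(K_{X_i}+B_i)$ are Cartier, then the sequence is finite.
\end{proposition}

\begin{proof}
Suppose that it is infinite. Write $A_i$ and $\mld_i$ for the invariants of $(X_i,B_i)$, and let $P_i \subset X_i$ and $P_i^+ \subset X_{i+1}$ be as in Section \ref{sectionnotation}. Let $a_i$ be the least value of $A_i(v)$ among the divisors with centre in $P_i$. By Proposition \ref{propositionmld}(1) it lies in the finite set $\frac1N \Z \cap (0,n]$. After omitting finitely many steps, there are numbers $a$ and $d$ with the following properties: $a_i \geq a$ for all $i$, and for infinitely many $i$ the set $P_i$ contains a subvariety $C_i$ of dimension $d$ with $\mld_i(C_i)=a$. Set
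$$
V_i:=\{x \in X_i \mid \mld_i(x) \leq a+d\}.
$$
By Proposition \ref{propositionmld} this is a compact analytic set, and it contains $C_i$ whenever $C_i$ exists. The $i$-th step identifies $U_i:=V_i \setminus P_i$ with $V_{i+1} \setminus P_i^+$.

We claim that $\dim (V_{i+1} \cap P_i^+)<d$. Otherwise a component $C$ of dimension at least $d$ satisfies $\mld_{i+1}(C) \leq a$, by the equality in Proposition \ref{propositionmld}(2). A divisor $v$ computing this number has its centre on $X_i$ in $P_i$, and $A_i(v)<A_{i+1}(v) \leq a$. This contradicts $a_i \geq a$.

Let $H_i \subset H_{2d}(V_i,\R)$ be the finite-dimensional space spanned by the classes of the $d$-dimensional subvarieties. Consider the restrictions to Borel--Moore homology
$$
H_i \longrightarrow H^{BM}_{2d}(U_i,\R) \longleftarrow H_{i+1}.
$$
By the claim the second map is injective. Also by the claim, every $d$-dimensional subvariety of $V_{i+1}$ has a strict transform in $V_i$, so the image of the second map lies in the image of the first. Thus $\dim H_{i+1} \leq \dim H_i$. When $C_i$ exists, its class lies in the kernel of the first map, and it is non-zero because $X_i$ is K\"ahler. So $\dim H_i$ drops infinitely often, a contradiction.
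\end{proof}

\subsection{Proof of Theorem \ref{theoremcriterion}}

Let $\sM$ be a reflexive sheaf of rank one, and let $\mathbf r$ be a $(K_X+B)$-negative extremal ray of $\NAX$. The \emph{slope} of $\sM$ on $\mathbf r$ is the rational number $s$ such that $(\sM+s(K_X+B)) \cdot \mathbf r=0$.

\begin{lemma} \label{lemmaslope}
Under the Assumption \ref{assumption}, let $\sM$ be $\pi$-big and let $s_0>0$. Then there are only finitely many $(K_X+B)$-negative extremal rays over $T$ on which $\sM$ has slope at most $s_0$.
\end{lemma}

\begin{proof}
Let $\omega_T$ be a sufficiently large K\"ahler class on $T$, and set $\xi:=\sM+\pi^*\omega_T$. On a resolution, $\xi$ is the sum of an effective divisor and of the pull-back of a K\"ahler class on $\PP(\pi_*\sM^{[m]})$ by a generically finite map. So $\xi$ is big \cite{DP04}. Hence on a suitable log resolution $\mu: W \rightarrow X$ we can write
$$
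\mu^*\xi=G+\beta+\mu^*\omega,
$$
where $G$ is an effective $\R$-divisor, and $\beta$ and $\omega$ are K\"ahler classes on $W$ and $X$. For small $0<\varepsilon<1/s_0$, the class $\alpha:=K_X+B+\varepsilon(\xi-\omega)$ is the adjoint class of a generalised klt pair. Every ray as in the statement is $(\alpha+\varepsilon \omega)$-negative. By Theorem \ref{theoremsteps}(1) it is spanned by a curve $C$ with
$$
\varepsilon\, \omega \cdot C<-\alpha \cdot C \leq 2n.
$$
By Bishop's compactness theorem, curves of bounded degree lie in finitely many homology classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremcriterion}]
By Theorem \ref{theoremindex} there is an $N>0$ such that $N(K_{X'}+B')$ is Cartier for every model. So every sequence is finite by Proposition \ref{propositiontermination}.

By K\"onig's lemma it remains to show that every model admits only finitely many divisorial contractions and flips over $T$. The hypotheses of the theorem pass to every model, so it is enough to consider $X$. Let $\sM$ be $\pi$-big and tame, with constant $C>0$. Let $X \dashrightarrow X^+$ be a step, and let $s$ be the slope of $\sM$ on its ray. By the base-point free theorem for projective morphisms \cite{Fuj22}, a multiple of $\sM+s(K_X+B)$ is the pull-back of a line bundle on the target of the contraction. Therefore
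$$
\lambda_{X^+}(\sM,v)=s\,\big(A_{X^+,B^+}(v)-A(v)\big)
$$
for all $v$. By Proposition \ref{propositionmld}(1), applied to $(X^+,0)$, there is a divisor $v$ centred at a point of $P^+$ with $A_{X^+}(v) \leq n$. For this $v$ the difference in brackets is positive, hence at least $1/N$. The left side is at most $Cn$. Thus $s \leq CnN$, and we conclude by Lemma \ref{lemmaslope}.
\end{proof}

\subsection{MMP for uniruled K\"ahler spaces}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
{\em Step 1. Every MMP is an MMP over $T$.}
We may suppose that $Z$ is the smooth model in (b). Let $\mu: W \rightarrow X$ be a resolution on which the MRC-fibration is a morphism $f: W \rightarrow Z$. Since $T$ contains no rational curve, Corollary \ref{corollaryrcc} shows that $W \rightarrow T$ contracts the fibres of $\mu$. So it descends to a fibration $\pi: X \rightarrow T$.

Every $K_X$-negative extremal ray is spanned by a rational curve, so the pull-back of a K\"ahler class on $T$ vanishes on it. Hence $\pi$ factors through the contraction of the ray. The same reasoning applies at every later step.

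{\em Step 2. The criterion applies.}
Let $\sL \subset \Omega_X^{[\dim Z]}$ be the saturated subsheaf of rank one determined by $f^*\omega_Z$. We claim that $\sM:=-K_X+k\sL$ is $\pi$-big for some $k>0$.

Let $t \in T$ be very general, and let $f_t: W_t \rightarrow Z_t$ be the induced map on the fibres. By (a) there is an $m>0$ such that $\mathcal A:=\mu^*\omega_X^{[-m]}$ is a line bundle and $(f_t)_*\mathcal A$ defines a generically finite map on the general fibre of $f_t$. By (b) the manifold $Z_t$ is projective and $K_Z|_{Z_t}$ is big. So for $k$ large and divisible, the sheaf $(f_t)_*\mathcal A \otimes \omega_{Z_t}^{mk} \otimes \sO(-H)$ is generically generated by global sections, where $H$ is very ample on $Z_t$. Thus the sections of $\mathcal A \otimes f^*\omega_Z^{mk}$ on $W_t$ define a generically finite map. As $t$ is very general, they extend to a neighbourhood of $W_t$. These extensions give sections of $\sM^{[m]}$, which proves the claim.

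By Theorem \ref{theoremcriterion}, every sequence of divisorial contractions and flips starting from $X$ is finite, and there are finitely many of them.

{\em Step 3. The last contraction.}
Let $X'$ be the result of such a sequence. If $K_{X'}$ were nef, then $\mu^*K_X$ would be pseudoeffective by \eqref{equationmonotone}, and so would be its restriction to a general fibre of $f$. This contradicts (a), since $\dim F>0$. So the MMP can always be continued by Theorem \ref{theoremsteps}, until it reaches a Mori fibre space.

It remains to see that $X'$ carries only finitely many Mori fibre space structures. The general fibre of one of them is a klt Fano variety, hence uniruled. So its ray is spanned by a rational curve through a very general point of $X'$. This curve lies in a general fibre of the MRC-fibration of $X'$, on which $\sL'$ is trivial. Hence $\sM'$ has slope one on the ray, and Lemma \ref{lemmaslope} applies.
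\end{proof}

\begin{proof}[Proof of Corollary \ref{corollarymain}]
In case (1) we have $F \simeq \PP^1$. For $T$ we take respectively a point, the Stein factorisation of the Albanese map, or the normalisation of the given space.

In case (2) the K\"ahler surface $Z$ has algebraic dimension zero. So it is bimeromorphic to a torus, or to a K3 surface whose curves form a finite negative definite configuration of $(-2)$-curves. Contracting these curves gives a normal K\"ahler surface without curves, so (b) holds. Let $f: W \rightarrow Z$ be as in the preceding proof. Its general fibre $F_W$ is rationally connected, hence projective, and $W$ and $Z$ have the same algebraic dimension. By a theorem of Fujiki \cite{Fuj83}, cf.\ also \cite[Sect.2]{COP10}, these two properties imply that $\mathrm{Aut}^0(F_W)$ has a dense orbit. This group is linear algebraic because $b_1(F_W)=0$. By \cite[Thm.1.2]{FZ13}, a projective manifold on which a linear algebraic group has a dense orbit has big anticanonical class. Thus $-K_{F_W}$ is big, and so is its push-forward $-K_F$.
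\end{proof}

\begin{remark} \label{remarksharp}
Let $S$ be the blow-up of $\PP^2$ in nine very general points, and let $Z$ be a torus. Then $S \times Z$ satisfies (b), and the $(-1)$-curves of $S$ give infinitely many divisorial contractions.

Lesieutre \cite{Les18} constructed a non-uniruled terminal projective threefold with infinitely many $K$-negative extremal rays. If $Y$ is a $\Q$-factorialisation of it, then $Y \times \PP^1$ satisfies (a) and again has infinitely many $K$-negative extremal rays. So neither hypothesis can be removed from the finiteness statement of Theorem \ref{theoremmain}.
\end{remark}

\end{document}
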